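# The Trade-off between Privacy and Fidelity for Small and Large Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A database of $n$ independent records over an alphabet of size $K$ is to be replaced by a differentially private database with nearly the same histogram. Padakandla, Kumar and Szpankowski gave a formula for the least expected $\mathbb L_1$-distortion when $K$ and the record distribution are fixed and $n\to\infty$. We go beyond this in two directions.

For fixed $K$, we prove that a single geometric mechanism is asymptotically optimal for every monotone function of the $\mathbb L_1$-error that satisfies a mild growth condition. The gap between the optimum and its limit is $e^{-\Theta(\lambda_*)}$, where $\lambda_*$ is the smallest expected cell count.

For large alphabets, we determine the optimal $\mathbb L_1$-distortion up to a factor $1+o(1)$, with no assumption relating $n$, $K$ and the record distribution beyond a growing effective alphabet size. The answer is a min-max of scalar Poisson estimation problems, and it is attained by asymmetric geometric noise.

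**Index Terms:** Differential privacy, histograms, geometric mechanism, root lattice, normalized matching, linear programming duality.

## I. Introduction: Motivation, Contribution and Significance

Holders of individual records often prefer to publish one sanitized database instead of answering queries one at a time. If the sanitizer is differentially private (DP) [1], so is everything later computed from its output. The price is a loss of fidelity, which for most statistical purposes is a distance between the histograms of the two databases. How small can this loss be?

Padakandla, Kumar and Szpankowski [2] posed the question as a linear program. Their main theorem concerns $n$ records drawn independently from a fixed distribution on $K$ symbols. It states that the least expected $\mathbb L_1$-distortion of a $\theta$-DP mechanism converges, as $n\to\infty$, to

$$2\theta\left\{\frac{K-1}{1-\theta}+\frac{S_{K-1}'(\theta)}{S_{K-1}(\theta)}\right\},\qquad S_{K-1}(\theta)=\sum_{j=0}^{K-1}\binom{K-1}{j}^2\theta^j. \tag{1}$$

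The converse in the arXiv version of [2] is carried out for $K=2$. For $K\ge3$, a dual solution is proposed and its feasibility is argued by analogy. We do not rely on that argument.

Three questions remain. Does the geometric mechanism minimize only the mean of the error, or its whole distribution? How large must the database be for (1) to be accurate? What replaces (1) when the alphabet is comparable to the database or larger, as it often is when records have several attributes?

Theorem 1 answers the first two. One mechanism, which does not use the record distribution, is asymptotically optimal for monotone functions of the error, including all its moments and tail probabilities. For fixed $K$, formula (1) is asymptotically exact if and only if every expected cell count diverges, and its error is exponentially small in the least of these counts. The proof rests on a combinatorial fact: uniform points on consecutive spheres of the root lattice $A_{K-1}$ can be coupled so that they are always adjacent.

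Theorem 2 answers the third. Changing one record raises one count and lowers another, so the privacy budget can be split unequally between these two directions. We prove that, for large alphabets, choosing this split is asymptotically the only freedom a mechanism has.

Ghosh, Roughgarden and Sundararajan [3] proved universal optimality of the geometric mechanism for a single count, and Gupte and Sundararajan [4] proved a minimax version. Brenner and Nissim [5] ruled out exact universal optimality for $K\ge3$. Theorem 1 shows that, for multinomial priors and our distortions, the obstruction is exponentially small. Hardt and Talwar [6] studied optimal errors for linear queries up to order. For real-valued additive noise, staircase mechanisms were proved optimal by Geng et al. [7], by Kulesza, Suresh and Wang [8], and, for all norm-monotone costs, by Melbourne, Diaz and Asoodeh [9]. The last is the closest relative of Theorem 1. It uses Euclidean rearrangement, which is unavailable on the lattice, and its optimal staircase depends on the cost. We also allow non-additive mechanisms.

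Several of our tools have antecedents. Our coupling is a normalized matching property in the sense of [10], [11]. Deconvolution of geometric noise is used for debiasing in [12]. The conditioning step in Section IV-E is the pinning argument of [13], [14]. The comparison with threshold tests in Appendix C follows the idea behind the most powerful private tests of [15]. An unequal split of the budget is used for local privacy in [16].

## II. Preliminaries: Notation, Problem Statement

Write $\mathbb N=\{0,1,\dots\}$ and $x^\pm=\max(\pm x,0)$. Let $n\ge1$, $K\ge2$ and $0<\theta<1$. Let $\mathcal H^n_{\rm ext}$ be the set of vectors in $\mathbb Z^K$ with sum $n$, and let $\mathcal H^n$ be its nonnegative elements, the *histograms*. Differences of histograms lie in

$$\Lambda=\Big\{z\in\mathbb Z^K:\sum_kz_k=0\Big\},\qquad \|z\|:=\tfrac12|z|_1 .$$

Note that $|z_k|\le\|z\|$ on $\Lambda$. Two points are *neighbors* if their difference has norm 1. Put $\mathcal S_d=\{z\in\Lambda:\|z\|=d\}$ and $N_d=|\mathcal S_d|$.

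**Problem Formulation:** The records are i.i.d. with pmf $p=(p_1,\dots,p_K)$, all $p_k>0$. Their histogram $H$ has pmf $\nu(h)=\binom nh p^h$, which we extend by zero to $\mathcal H^n_{\rm ext}$. Define

$$\lambda_k=np_k,\qquad\lambda_*=\min_k\lambda_k,\qquad M=\sum_k\min\{\lambda_k,1\}.$$

We call $M$ the *effective alphabet size*.

A mechanism outputs $G\in\mathcal H^n$ with probability $\mathbb W(G|H)$. It is $\theta$-DP if

$$\mathbb W(g|h')\ge\theta\,\mathbb W(g|h)\quad\text{for all }g\text{ and all neighbors }h,h'\in\mathcal H^n. \tag{2}$$

For $\ell:\mathbb N\to[0,\infty)$, let $D_*^n(\theta,p,\ell)$ be the minimum of $\mathbb E\,\ell(\|G-H\|)$ over $\theta$-DP mechanisms. For the $\mathbb L_1$-distortion $\ell(d)=2d$ we write $D_*^n(\theta,p)$.

Mechanisms that see the whole database do no better. Averaging over the orderings of the input preserves privacy and expected distortion, and yields a mechanism that depends only on $H$.

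## III. Main Results: Universal Optimality and the Large-Alphabet Trade-off

**Fixed alphabets:** Define a pmf on $\Lambda$ by

$$Q(z)=\frac{\theta^{\|z\|}}{\mathscr E},\qquad\mathscr E=\sum_{d\ge0}N_d\theta^d=\frac{S_{K-1}(\theta)}{(1-\theta)^{K-1}}. \tag{3}$$

The last identity is from [17]; see also [2]. Let

$$\mathscr D=\mathscr D_K(\theta,\ell)=\sum_{z\in\Lambda}\ell(\|z\|)Q(z).$$

For $\ell(d)=2d$ this equals (1).

Define $\Pi:\mathcal H^n_{\rm ext}\to\mathcal H^n$ as follows. While some coordinate is negative, add 1 to the first negative coordinate and subtract 1 from the first largest coordinate. Let $\mathbb W^*$ be the mechanism that outputs $\Pi(H+z)$ with $z\sim Q$. It depends on neither $p$ nor $\ell$.

**Theorem 1.** *Let $\ell$ be nondecreasing and nonconstant, with $\limsup_d\ell(d)^{1/d}<1/\theta$.*

*(a) $\mathbb W^*$ is $\theta$-DP, and its expected distortion is at most $\mathscr D$ on every input.*

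*(b) There are $c,C>0$, depending only on $K,\theta,\ell$, such that for all $n$ and $p$,*

$$c\,e^{-2\lambda_*}\le\mathscr D-D_*^n(\theta,p,\ell)\le C\,e^{-c\lambda_*}. \tag{4}$$

Taking $\ell(d)=\mathbf 1\{d>t\}$, and separately taking $p$ uniform, gives the following.

**Corollary 1.** *For each $t\in\mathbb N$, the least achievable value of $\Pr(|G-H|_1>2t)$ is $\mathscr E^{-1}\sum_{d>t}N_d\theta^d-e^{-\Theta(\lambda_*)}$ as $\lambda_*\to\infty$. For every $\ell$ as in Theorem 1, the minimax distortion lies in $[\mathscr D-Ce^{-cn/K},\mathscr D]$.*

**Remark 1.** The distortion cannot be an arbitrary symmetric convex function of $G-H$. For $|G-H|_2^2$, every $K\ge4$ and $\theta$ close to 1, the mechanism $\mathbb W^*$ is not asymptotically optimal (Appendix D).

**Large alphabets:** For $a,b\in(0,1)$, let $Z$ have pmf

$$\Pr(Z=z)=\frac{(1-a)(1-b)}{1-ab}\,b^{z^+}a^{z^-},\qquad z\in\mathbb Z. \tag{5}$$

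Let $J\sim{\rm Poisson}(\lambda)$ be independent of $Z$. For $|\tau|<1$ put $\rho_\tau(x)=|x|+\tau x$. Define

$$\psi(\lambda;a,b,\tau)=\min_{\delta:\mathbb Z\to\mathbb N}\mathbb E\,\rho_\tau\big(\delta(J+Z)-J\big),\qquad
\Psi=\inf_{ab=\theta}\ \sup_{|\tau|<1}\ \sum_{k=1}^K\psi(\lambda_k;a,b,\tau).$$

The optimal $\delta$ is a posterior quantile, so $\psi$ is an explicit series. The variable $\tau$ is a Lagrange multiplier for the constraint $\sum_kG_k=n$.

**Theorem 2.** *For every $\theta$ and $\epsilon>0$ there is $M_0$ such that, for all $n$, $K$ and $p$ with $M\ge M_0$,*

$$(1-\epsilon)\Psi\le D_*^n(\theta,p)\le(1+\epsilon)\Psi .$$

*The upper bound is attained by adding independent noise of the form (5) to each count and post-processing. Moreover $\sqrt\theta M/4\le\Psi\le C_\theta M$.*

**Corollary 2.** *Let $p$ be uniform and $n=\lambda K$, with $\lambda>0$ fixed. Then*

$$\lim_{K\to\infty}\frac{D_*^n(\theta,p)}K=\inf_{ab=\theta}\sup_{|\tau|<1}\psi(\lambda;a,b,\tau).$$

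*As $\theta\to0$, this limit is asymptotic to $2\sqrt{\theta(1-e^{-\lambda})}$.*

**Remark 2.** Formula (1), divided by $K$, tends to $2\sqrt\theta/(1-\theta)$. For small $\theta$ it therefore overstates the optimum of Corollary 2 by a factor of about $(1-e^{-\lambda})^{-1/2}$. The gain is achieved with $b/a=1-e^{-\lambda}$. See Appendix D for both this remark and the corollary.

## IV. Analysis and Proofs

Sections IV-A and IV-B prove Theorem 1. Sections IV-C to IV-E prove Theorem 2 and use only the map $\Pi$ from the earlier sections. The geometric input to Theorem 1 is the following statement, proved in Appendix A.

**Proposition 1.** *For all $K\ge2$ and $d\ge0$, the uniform distributions on $\mathcal S_d$ and $\mathcal S_{d+1}$ have a coupling in which the two points are always neighbors.*

### A. Upper bound for fixed alphabets

Adding noise $Q$ satisfies (2) by the triangle inequality, and post-processing preserves (2).

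Fix $h\in\mathcal H^n$. Each step of $\Pi$ reduces the error from $h$ by 1 in the negative coordinate, and increases it by at most 1 in the other. Hence

$$|\Pi(y)-h|_1\le|y-h|_1, \tag{6}$$

which proves Theorem 1(a).

Next let $p_j$ be minimal, so $p_j\le1/2$. Then $H_j=0$ with probability $(1-p_j)^n\ge e^{-2\lambda_*}$. On this event, let $k$ index a largest count, and fix $d$ with $\ell(d)>\ell(0)$. The map $\Pi$ exactly undoes the noise $d(e_k-e_j)$, where $e_k$ denotes a unit vector. Thus $\mathbb W^*$ has expected distortion at most

$$\mathscr D-(\ell(d)-\ell(0))\,\theta^d\mathscr E^{-1}e^{-2\lambda_*}.$$

This is the left inequality in (4).

### B. Lower bound for fixed alphabets

Constants here depend only on $K,\theta,\ell$. We may assume that $\lambda_*$ is large, since otherwise we can increase $C$.

**Step 1: a strict inequality on a finite ball.** Let $q_d=N_d\theta^d/\mathscr E$. We have $\ell(0)<\mathscr D<\sup\ell$, and so $\sum_{d\ge1}(\ell(d)-\mathscr D)q_d>0$. Choose $d_0$ with $\ell(d_0)>\mathscr D$ and $\sum_{d=1}^{d_0}(\ell(d)-\mathscr D)q_d>0$. Since $\ell$ is nondecreasing,

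$$\sigma_s:=\sum_{d=s}^{d_0}(\ell(d)-\mathscr D)q_d>0\qquad(1\le s\le d_0).$$

Call $z'$ an *outward neighbor* of $z$ if they are neighbors and $\|z'\|=\|z\|+1$. Call a nonempty set $U\subseteq\{1\le\|z\|\le d_0\}$ an *up-set* if it is closed under passing to outward neighbors of norm at most $d_0$. By Proposition 1, $u_d=|U\cap\mathcal S_d|/N_d$ is nondecreasing for $0\le d\le d_0$, and $u_0=0$. Therefore

$$\sum_{z\in U}(\ell(\|z\|)-\mathscr D)Q(z)=\sum_{s=1}^{d_0}(u_s-u_{s-1})\sigma_s>0. \tag{7}$$

**Step 2: the dual variables.** The Fourier transform of $Q$ is

$$\sum_{z\in\Lambda}Q(z)e^{i\omega\cdot z}=\frac1{2\pi\mathscr E}\int_0^{2\pi}\prod_{k=1}^K\frac{1-\theta}{|1-\sqrt\theta e^{i(\omega_k+t)}|^2}\,dt>0.$$

Write $\ell Q$ for the function $\ell(\|z\|)Q(z)$. Both $Q$ and $\ell Q$ decay exponentially. The quotient of their transforms is therefore analytic in a complex neighborhood of the torus. Its Fourier coefficients give an exponentially decaying $w:\Lambda\to\mathbb R$ with $w*Q=\ell Q$ and $\sum_zw(z)=\mathscr D$.

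On $\mathcal H^n_{\rm ext}$ define $\mu=\nu*w$, and put

$$\Delta_g(z)=\nu(g+z)\ell(\|z\|)-\mu(g+z).$$

Then $\sum_h\mu(h)=\mathscr D$. Since $Q$ and $\ell Q$ are even,

$$\sum_{z\in\Lambda}\Delta_g(z)Q(z)=0\quad\text{for every }g. \tag{8}$$

**Step 3: typical histograms.** For small $\varepsilon>0$ and $j=1,2,3$, let

$$\mathcal T_j=\{h\in\mathcal H^n_{\rm ext}:|h_k-\lambda_k|\le j\varepsilon\lambda_k\text{ for all }k\}\subseteq\mathcal H^n.$$

For $h\in\mathcal T_3$ and $h+z\in\mathcal H^n$,

$$\frac{\nu(h+z)}{\nu(h)}=\prod_k\frac{\lambda_k^{z_k}h_k!}{(h_k+z_k)!}\le\prod_k\Big(\frac{\lambda_k}{h_k}\Big)^{z_k}\le(1-3\varepsilon)^{-2\|z\|}.$$

For fixed $z$, this ratio tends to 1 uniformly on $\mathcal T_3$ as $\varepsilon\to0$ and $\lambda_*\to\infty$. By dominated convergence, $\mu/\nu\to\mathscr D$ uniformly on $\mathcal T_3$. Consequently $\Delta_g(z)/\nu(g)\to\ell(\|z\|)-\mathscr D$ uniformly for $g\in\mathcal T_2$ and $\|z\|\le d_0$.

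There are finitely many up-sets. By (7), we can fix $\varepsilon$ so that, for all large $\lambda_*$, we have $\varepsilon\lambda_*\ge d_0$ and

$$\mu\le\ell(d_0)\nu\ \text{ on }\mathcal T_3,\qquad\sum_{z\in U}\Delta_g(z)Q(z)\ge0\ \text{ for all }g\in\mathcal T_2\text{ and all up-sets }U. \tag{9}$$

The Chernoff bound for the events $|H_k-\lambda_k|>\varepsilon\lambda_k/2$, together with the decay of $w$, also gives

$$\sum_{h\notin\mathcal T_1}|\mu(h)|\le Ce^{-c\lambda_*}. \tag{10}$$

**Step 4: weak duality.** For any $\theta$-DP mechanism,

$$\mathbb E\,\ell(\|G-H\|)-\mathscr D=\sum_{g,h\in\mathcal H^n}\mathbb W(g|h)\Delta_g(h-g)-\sum_{h\notin\mathcal H^n}\mu(h).$$

The last sum is controlled by (10). Call $(g,h)$ *central* if $g\in\mathcal T_2$ and $\|h-g\|\le\varepsilon\lambda_*$.

A noncentral pair with $h\in\mathcal T_1$ has $\|h-g\|>\varepsilon\lambda_*\ge d_0$, so its term is nonnegative by (9). The noncentral pairs with $h\notin\mathcal T_1$ contribute at least $-\sum_{h\notin\mathcal T_1}|\mu(h)|$ in total.

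For the central pairs, fix $g\in\mathcal T_2$. When $\|z\|\le\varepsilon\lambda_*$ we have $g+z\in\mathcal T_3$, and we set $f(z)=\mathbb W(g|g+z)/Q(z)$. By (2), $f$ does not decrease on passing to an outward neighbor. Hence $f\ge f(0)$, and every nonempty set $\{\|z\|\le d_0:f(z)>f(0)+t\}$ with $t\ge0$ is an up-set.

Integrate the second part of (9) over $t$, and use the first part for $\|z\|>d_0$. This gives

$$\sum_{\|z\|\le\varepsilon\lambda_*}\Delta_g(z)Q(z)\big(f(z)-f(0)\big)\ge0.$$

By (8) and $f(0)\le\mathscr E$, the central pairs with this $g$ contribute at least $-\mathscr E\sum_{\|z\|>\varepsilon\lambda_*}|\Delta_g(z)|Q(z)$. Finally $\sum_g|\Delta_g(z)|\le\ell(\|z\|)+\sum|w|$, so the sum over $g$ is at least $-Ce^{-c\lambda_*}$. This completes the proof of Theorem 1. ∎

### C. Reduction to finitely many splits of the budget

We use three lemmas. Lemmas 1 and 2 are proved in Appendix B, and Lemma 3 in Appendix C.

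**Lemma 1.** *Let $Y=J+Z$.*

*(a) The optimal rules for $\psi$ are those for which $\delta(y)$ is a $\frac{1-\tau}2$-quantile of $J$ given $Y=y$. If $\lambda/b<\frac{1+\tau}2$, the only optimal rule is $\delta\equiv0$, and $\psi=(1-\tau)\lambda$.*

*(b) $\psi$ is nondecreasing in $a$ and in $b$. Raising either from $x$ to $x'$ increases $\psi$ by at most $2(x'-x)/(1-x')^2$.*

*(c) $\psi\le2\min\{\lambda,\mathbb E|Z|\}$, and $\psi(\lambda;a,b,0)\ge\frac14\max\{a,b\}\min\{\lambda,1\}$.*

**Lemma 2.** *The total variation distance between $H_k$ and $J_k\sim{\rm Poisson}(\lambda_k)$ is at most $p_k$. If $|f_k|\le L$ for $k$ in a set of $m$ cells, then*

$$\sum_k|\mathbb Ef_k(H_k)-\mathbb Ef_k(J_k)|\le2L,\qquad{\rm Var}\sum_kf_k(H_k)\le9mL^2.$$

**Lemma 3.** *Fix $a,b\in(0,1)$ and $\lambda_0,\epsilon>0$. There are $L,\gamma>0$ with the following property for all $\lambda\ge\lambda_0$, $|\tau|<1$ and $v\in[0,1]$. Let $V(y|j)\ge0$ for $y,j\in\mathbb N$, with $v(j):=\sum_yV(y|j)\le1$. Put*

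$$e(j)=|v(j)-v|+\sum_y\big(V(y|j+1)-V(y|j)/b\big)^++\sum_y\big(aV(y|j)-V(y|j+1)\big)^+ .$$

*If $\mathbb E\,e(J)\le\gamma$, then*

$$\mathbb E\sum_yV(y|J)\min\{\rho_\tau(y-J),2L\}\ge v\,\psi(\lambda;a,b,\tau)-\epsilon.$$

Lemma 1(c) gives the bounds on $\Psi$ in Theorem 2.

Now fix a small $\eta>0$ and let $\lambda_0=\theta\eta/4$. Call cell $k$ *sparse* if $\lambda_k<\lambda_0$. At most $M/\lambda_0$ cells are not sparse. The total count in the sparse cells is binomial with variance at most $M$.

For $x\in[\theta,1]$, define $i(x)\ge1$ by $e^{-i\eta^2}<x\le e^{-(i-1)\eta^2}$. For the finitely many resulting values of $i$, put

$$a_i=e^{-i\eta^2},\qquad b_i=\theta e^{(i-2)\eta^2}.$$

These numbers lie in $[\theta/2,1)$, and

$$a_{i(x)}\le x,\qquad b_{i(x)}\le\theta/x. \tag{11}$$

Obtain $(a_i',b_i')$ by multiplying the smaller of $a_i,b_i$ by $e^{2\eta^2}$. Then $a_i'b_i'=\theta$, and the raised entry is at most $\theta^{1/4}$. Define

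$$\Psi_\eta(a,b)=\max_{|\tau|\le1-\eta}\sum_k\psi(\lambda_k;a,b,\tau),\qquad\Psi_-=\min_i\Psi_\eta(a_i,b_i),\qquad\Psi_+=\min_i\Psi_\eta(a_i',b_i').$$

We claim that

$$\Psi_-\le\Psi,\qquad(1-\eta)\Psi\le\Psi_+\le\Psi_-+C_\theta\eta M. \tag{12}$$

The first inequality follows from (11) with $x=a$ and Lemma 1(b). The second follows from $\rho_{(1-\eta)\tau}\ge(1-\eta)\rho_\tau$. For the third, a sparse cell contributes $(1-\tau)\lambda_k$ under both pairs, by Lemma 1(a). Each other cell changes by $O_\theta(\eta^2)$, by Lemma 1(b).

It now suffices to prove

$$\Psi_--o(M)\le D_*^n(\theta,p)\le\frac{\Psi_+}{1-\eta}+o(M). \tag{13}$$

Here and below, $O(\cdot)$ and $o(\cdot)$ refer to $M\to\infty$ and depend only on $\theta$ and $\eta$. Theorem 2 follows from (12), (13) and $\Psi\ge\sqrt\theta M/4$ on taking $\eta$ small.

### D. Upper bound for large alphabets

Let $(a,b)=(a_i',b_i')$ and $\tau$ attain $\Psi_+$. Release $Y_k=H_k+Z_k$, with independent $Z_k$ distributed as in (5). Raising a count by 1 multiplies the probability of an output by a factor in $[a,1/b]$. Lowering another count multiplies it by a factor in $[b,1/a]$. So the release is $\theta$-DP.

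First replace each $H_k$ by a Poisson count $J_k$. The function $\psi(\lambda_k;a,b,\cdot)$ is concave. Its right and left derivatives at $\tau$ are the biases $\mathbb E[\delta(Y_k)-J_k]$ of the smallest and largest optimal rules, respectively.

Since $\tau$ is a maximizer, we can randomize between these two rules, independently across cells, so that the total bias $\sigma$ satisfies $\tau\sigma=(1-\eta)|\sigma|$. At an interior maximum we take $\sigma=0$, and at an endpoint we take $\sigma$ with the sign of $\tau$. The resulting rules $\delta_k$ satisfy

$$\sum_k\mathbb E|\delta_k(Y_k)-J_k|+(1-\eta)|\sigma|=\Psi_+. \tag{14}$$

On sparse cells, $\delta_k\equiv0$. On any other cell, $\delta_k(y)-y$ is a conditional quantile of $-Z_k$ at a level in $[\eta/2,1-\eta/2]$. Hence $\mathbb E(\delta_k(Y_k)-Y_k)^2\le2\mathbb EZ^2/\eta$. Clip these rules to $[y-L,y+L]$, where $L=\lceil M^{1/4}\rceil$. This changes the terms of (14) by $O(M/L)$ in total.

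Now return to the multinomial counts, and let $\xi_k=\delta_k(Y_k)-H_k$. Given $H$, these errors are independent, and the law of $\xi_k$ depends only on $H_k$. On nonsparse cells $|\xi_k|\le L+|Z_k|$, and on sparse cells $\xi_k=-H_k$.

By Lemma 2, $\sum_k\mathbb E|\xi_k|$ and $\sum_k\mathbb E\xi_k$ are within $O(L)$ of their Poisson values, and ${\rm Var}\sum_k\xi_k=O(L^2M)$. Thus

$$\mathbb E\sum_k|\xi_k|+\mathbb E\Big|\sum_k\xi_k\Big|\le\frac{\Psi_+}{1-\eta}+O(M^{3/4}).$$

Change the first coordinate of $(\delta_k(Y_k))_k$ so that the sum is $n$. This costs at most $|\sum_k\xi_k|$. Then apply $\Pi$. By (6), this proves the right inequality in (13).

### E. Lower bound for large alphabets

Fix any $\theta$-DP mechanism. We show that it implicitly chooses one split of the budget for almost all cells.

**Step 1: the implicit split.** Let $X$ be the histogram of the first $n-1$ records and $R$ the last record, so that $H=X+e_R$. Then

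$$\Pr(R=k\mid X,G)=p_k\Gamma_k,\qquad\Gamma_k=\frac{\mathbb W(G|X+e_k)}{\sum_lp_l\mathbb W(G|X+e_l)}.$$

Put $A=\min_k\Gamma_k$. By (2) and $\sum_kp_k\Gamma_k=1$,

$$\theta\le A\le1,\qquad A\le\Gamma_k\le A/\theta\quad\text{for all }k. \tag{15}$$

**Step 2: pinning.** Call a cell *regular* if it is not sparse and $p_k\le M^{-1/2}$. At most $M^{1/2}$ cells are neither sparse nor regular.

There is a set $S$ of at most $M^{1/4}$ regular cells such that, with $X_S=(X_l)_{l\in S}$ and $\hat A(G,X_S)=\mathbb E[A|G,X_S]$,

$$\mathbb E\big(\mathbb E[A|G,X_S,X_k]-\hat A(G,X_S)\big)^2\le M^{-1/4}\quad\text{for every regular }k. \tag{16}$$

Indeed, start with $S=\emptyset$ and add violating cells one at a time. Each addition increases $\mathbb E\hat A^2$ by more than $M^{-1/4}$, and $\mathbb E\hat A^2\le1$. Note that $\sum_{l\in S}p_l\le M^{-1/4}$.

Extend $\hat A$ by the value 1 where it is undefined. Put $I=i(\hat A(G,H_S))$ and $I'=i(\hat A(G,X_S))$. Let $\tau_i$ attain $\Psi_\eta(a_i,b_i)$. Since $G$ and $H$ have the same sum,

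$$|G-H|_1=\sum_k\rho_{\tau_I}(G_k-H_k). \tag{17}$$

**Step 3: regular cells.** Fix a regular $k\notin S$. Put $V_k(i,y|j)=\Pr(I=i,G_k=y\mid H_k=j)$, with value 0 for $j>n$.

Let $\chi(j,i,y)$ be any function with values in $[0,1]$, and put $\chi'=\chi(X_k,I',G_k)$. Given $R=k$ and $X_k=j$, the histogram $H$ has its conditional law given $H_k=j+1$, and $I=I'$. Hence

$$\mathbb E\sum_{i,y}\chi(X_k,i,y)V_k(i,y|X_k+1)=\mathbb E[\chi'\mid R=k]=\mathbb E[\Gamma_k\chi'].$$

By (16), $\mathbb E[A\chi']=\mathbb E[\hat A(G,X_S)\chi']+O(M^{-1/8})$. So (15) and (11) give

$$\mathbb E[a_{I'}\chi']-o(1)\le\mathbb E[\Gamma_k\chi']\le\mathbb E[\chi'/b_{I'}]+o(1).$$

We have $(X_k,I')=(H_k,I)$ unless $R\in S\cup\{k\}$, an event of probability $o(1)$. Both $X_k$ and $H_k$ are within $2p_k=o(1)$ of $J_k$ in total variation. Taking $\chi$ to be the indicator that the relevant difference is positive, we obtain

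$$\mathbb E\sum_{i,y}\Big[\big(V_k(i,y|J_k+1)-V_k(i,y|J_k)/b_i\big)^++\big(a_iV_k(i,y|J_k)-V_k(i,y|J_k+1)\big)^+\Big]=o(1). \tag{18}$$

Next fix $i$, and let $f_k(H_k)$ be the sign of $\Pr(I=i|H_k)-\Pr(I=i)$. Summing over the regular cells and using Lemma 2,

$$\sum_k\mathbb E\big|\Pr(I=i|H_k)-\Pr(I=i)\big|={\rm Cov}\Big(\mathbf 1\{I=i\},\sum_kf_k(H_k)\Big)=O(\sqrt M).$$

So for all but $O(M^{3/4})$ regular cells, the summand is at most $M^{-1/4}$ for every $i$.

For such a cell outside $S$, the kernel $V_k(i,\cdot|\cdot)$ has $\mathbb E\,e(J_k)=o(1)$ in Lemma 3, with $(a,b)=(a_i,b_i)$ and $v=\Pr(I=i)$. The loss in that lemma is bounded, so we may replace $J_k$ by $H_k$ in its conclusion. Since $\epsilon$ there is arbitrary,

$$\mathbb E\,\rho_{\tau_I}(G_k-H_k)\ge\sum_i\Pr(I=i)\,\psi(\lambda_k;a_i,b_i,\tau_i)-o(1). \tag{19}$$

For the remaining $O(M^{3/4})$ nonsparse cells, (19) holds with $O(1)$ in place of $o(1)$, because $\rho_\tau\ge0$ and $\psi=O(1)$.

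**Step 4: sparse cells.** Let $k$ be sparse, so $k\notin S$. By (15), for large $M$,

$$\Pr(R=k\mid X,G,R\notin S)\le\frac{p_k}{\theta(1-M^{-1/4})}\le\frac{2p_k}\theta.$$

The pair $(G,H_S)$ is determined by $X$, $G$ and $R\,\mathbf 1\{R\in S\}$. Therefore $\Pr(R=k|G,H_S)\le2p_k/\theta$. The records are exchangeable given $(G,H_S)$, so

$$\Pr(H_k\ge1\mid G,H_S)\le2\lambda_k/\theta\le\eta/2.$$

For $y,j\in\mathbb N$,

$$\rho_\tau(y-j)\ge(1-\tau)j+y\big(2\cdot\mathbf 1\{j=0\}-1+\tau\big).$$

Take $y=G_k$, $j=H_k$ and $\tau=\tau_I$. The last bracket then has nonnegative conditional mean given $(G,H_S)$. Thus

$$\mathbb E\sum_{k\text{ sparse}}\rho_{\tau_I}(G_k-H_k)\ge\mathbb E\Big[(1-\tau_I)\sum_{k\text{ sparse}}H_k\Big]\ge\sum_i\Pr(I=i)\sum_{k\text{ sparse}}(1-\tau_i)\lambda_k-2\sqrt M.$$

By Lemma 1(a), $(1-\tau_i)\lambda_k=\psi(\lambda_k;a_i,b_i,\tau_i)$ for sparse $k$. Combining this with (17) and (19),

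$$\mathbb E|G-H|_1\ge\sum_i\Pr(I=i)\Psi_\eta(a_i,b_i)-o(M)\ge\Psi_--o(M).$$

This proves (13), and with it Theorem 2. ∎

## V. Concluding Remarks

The two theorems determine the $\mathbb L_1$ trade-off asymptotically whenever all expected counts diverge or the effective alphabet size diverges. For a fixed alphabet, the optimal noise is symmetric and does not depend on the data distribution. For a large alphabet, the data distribution enters through the split of the budget and through the post-processing.

Three problems are not settled here. We have not identified the exact constant in the exponent of (4). We have no formula when both $M$ and $\lambda_*$ stay bounded. For the squared Euclidean distortion, Remark 1 shows that a different mechanism is needed, but we do not know which is optimal.

## Appendix A: Proof of Proposition 1

The case $d=0$ is trivial, so let $d\ge1$. For $d,e\ge1$, let $\mathcal X_{d,e}$ be the set of $z\in\mathbb Z^K$ whose positive entries sum to $d$ and whose negative entries sum to $-e$. Thus $\mathcal S_d=\mathcal X_{d,d}$.

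The *shape* of $z$ is the pair $(r,s)$ of its numbers of positive and negative entries. With $o=K-r-s$, the number of points of shape $(r,s)$ is

$$C_{d,e}(r,s)=\frac{K!}{r!\,s!\,o!}\binom{d-1}{r-1}\binom{e-1}{s-1},$$

read as 0 if $o<0$. For a function of $r,s\ge1$, write

$$\partial_1F(r,s)=F(r,s)-F(r+1,s),\qquad\partial_2F(r,s)=F(r,s)-F(r,s+1).$$

**Lemma 4.** *Consider a measure on $\mathcal X_{d+1,e}$ that is uniform within each shape, with shape masses $m$. Suppose that $0\le F\le\frac{r-1}dm$, and that $m-\partial_1F$ vanishes for $r>d$. Then one can subtract 1 from a random positive entry so that the resulting measure on $\mathcal X_{d,e}$ is uniform within each shape, with masses $m-\partial_1F$.*

*Proof.* Consider two rules on shape $(r,s)$, applied to unit mass at each point.

The first rule, available for $r\le d$, picks a positive entry $z_k$ with probability $(z_k-1)/(d+1-r)$. It preserves the shape, and every point of that shape in $\mathcal X_{d,e}$ receives mass $d/(d+1-r)$.

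The second rule picks a positive entry uniformly. Every point of shape $(r,s)$ receives mass 1, and every point of shape $(r-1,s)$ receives mass $(o+1)/r$. The fraction of mass that changes shape is $\binom{d-1}{r-2}/\binom d{r-1}=(r-1)/d$.

Mix the two rules so that exactly mass $F(r,s)$ changes shape. For $r=d+1$ the hypothesis forces $F=m$, so only the second rule is needed. ∎

The same lemma holds for negative entries, with $\partial_2$ in place of $\partial_1$. We now construct the flows to which we apply it.

**Two recurrences.** Put $\gamma_d=\frac{K-1}{d(d+1)}$, $B_0=0$ and

$$A_d=dC_{d,d},\quad B_d=d(d+1)C_{d,d+1},\quad\phi_d=\frac{r(r-1)}dC_{d+1,d+1},\quad\phi_d'=s(s-1)C_{d,d+1}.$$

Then

$$A_{d+1}-A_d=\gamma_dB_d+\partial_1\phi_d,\qquad B_d-B_{d-1}=KA_d+\partial_2\phi_d'. \tag{20}$$

To verify these, use

$$dC_{d,e}=(d+1-r)C_{d+1,e},\qquad(r+1)r\,C_{d,e}(r+1,s)=o(d-r)C_{d,e}(r,s),$$

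and their analogues in the second variable. The first recurrence becomes $C_{d+1,d+1}/d$ times the identity

$$d(d+1)-(d+1-r)(d+1-s)=(K-1-o)(d+1-r)+r(r-1).$$

The second becomes $C_{d,d+1}$ times the identity

$$d(d+1)-(d-r)(d+1-s)=(K-o)(d+1-s)+s(s-1).$$

Let $\alpha_d$ and $\beta_d$ be the sums of $A_d$ and $B_d$ over all shapes. The difference terms telescope to zero, so

$$\alpha_{d+1}-\alpha_d=\gamma_d\beta_d,\qquad\beta_d=K\sum_{j\le d}\alpha_j. \tag{21}$$

**The flows.** Let $\Omega_d=\alpha_dB_d-\beta_dA_d$. By (20) and (21), $\Omega_1=\alpha_1\partial_2\phi_1'$, and for $d\ge2$,

$$\Omega_d=\Omega_{d-1}-\beta_{d-1}\partial_1\phi_{d-1}+\alpha_d\partial_2\phi_d'.$$

Also $\alpha_dA_{d+1}-\alpha_{d+1}A_d=\gamma_d\Omega_d+\alpha_d\partial_1\phi_d$. Therefore

$$\alpha_dA_{d+1}-\alpha_{d+1}A_d=\partial_1F+\partial_2F',$$

where

$$F=\alpha_d\phi_d-\gamma_d\sum_{j<d}\beta_j\phi_j,\qquad F'=\gamma_d\sum_{j\le d}\alpha_j\phi_j'.$$

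The functions $m=\alpha_dA_{d+1}$ and $m''=\alpha_{d+1}A_d$ are the shape masses of uniform measures on $\mathcal S_{d+1}$ and $\mathcal S_d$ with equal total mass. Put

$$m'=m-\partial_1F=m''+\partial_2F'.$$

The last expression shows that $m'$ vanishes for $r>d$, and $m''$ vanishes for $s>d$. To apply Lemma 4 twice, it remains to check the bounds on $F$ and $F'$.

**Bounds on $F$.** We may assume $r\le d+1$. Then

$$F\le\alpha_d\phi_d=\frac{r(r-1)}{d(d+1)}m\le\frac{r-1}dm.$$

For a fixed shape, $\phi_j$ is proportional to $\binom{j-1}{r-2}\binom j{s-1}$, so it is nondecreasing in $j$. By (21),

$$\gamma_d\sum_{j<d}\beta_j\le\sum_{j<d}\gamma_j\beta_j\le\alpha_d.$$

Hence $F\ge0$.

**Bounds on $F'$.** Clearly $F'\ge0$. We may assume $s\le d+1$ and $o\ge0$. The required bound $F'\le\frac{s-1}dm'$ is equivalent to

$$(d+1-s)F'(r,s)+(s-1)F'(r,s+1)\le(s-1)m''(r,s). \tag{22}$$

Since $\phi_j'$ is nondecreasing in $j$, (21) gives

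$$F'\le\gamma_d\beta_d\phi_d'/K\le\alpha_{d+1}\phi_d'/K.$$

Moreover $(d+1-s)\phi_d'(r,s)=s(s-1)A_d(r,s)$ and $\phi_d'(r,s+1)=oA_d(r,s)$. So the left side of (22) is at most $\frac{s+o}K(s-1)m''$, which proves (22).

Thus lowering one positive entry and then raising one negative entry carries the uniform law on $\mathcal S_{d+1}$ to the uniform law on $\mathcal S_d$. ∎

## Appendix B: Proofs of Lemmas 1 and 2

*Lemma 1(a).* The quantile characterization is standard for the loss $\rho_\tau$. Also

$$\mathbb E[J|Y=y]=\lambda\,\frac{\Pr(Y=y-1)}{\Pr(Y=y)}\le\frac\lambda b.$$

Under the stated condition, this gives $\Pr(J=0|Y=y)>\frac{1-\tau}2$.

*Lemma 1(b).* The variable $Z$ is the difference of independent geometric variables on $\mathbb N$ with ratios $b$ and $a$. For $x<x'$, the series $\frac{(1-x')(1-xt)}{(1-x)(1-x't)}$ in $t$ has nonnegative coefficients. So raising a ratio from $x$ to $x'$ amounts to adding or subtracting an independent nonnegative variable of mean at most $(x'-x)/(1-x')^2$. Monotonicity follows.

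The pmfs of $J$ and $Z$ are log-concave. Hence the conditional laws of both $J$ and $Z$ given $Y=y$ increase stochastically with $y$ [18]. The smallest quantile rule therefore satisfies $0\le\delta(y+1)-\delta(y)\le1$. Apply this rule to the noisier observation, and use that $\rho_\tau$ is 2-Lipschitz.

*Lemma 1(c).* The rules $\delta\equiv0$ and $\delta(y)=y^+$ give the upper bound.

For any rule, let $x_j=\Pr(\delta=j|J=j)$. We have $\Pr(\delta=j|J=j+1)\ge ax_j$ and $\Pr(\delta=j+1|J=j)\ge bx_{j+1}$. Hence $(1-x_j)+(1-x_{j+1})\ge\max\{a,b\}$.

Let $\pi_j=\Pr(J=j)$. Multiply by $\min\{\pi_j,\pi_{j+1}\}$ and sum over $j$. By unimodality,

$$2\Pr(\delta\ne J)\ge\max\{a,b\}\,(1-\max_j\pi_j).$$

Finally $\max_j\pi_j\le e^{-\min\{\lambda,1\}}\le1-\frac12\min\{\lambda,1\}$. ∎

*Lemma 2.* The total variation distance between ${\rm Binomial}(n,q)$ and ${\rm Poisson}(nq)$ is at most $q$ [19]. This gives the first two claims.

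Apply the same bound to $H_k+H_l$. Given the sum, the multinomial pair and an independent Poisson pair split in the same way. So the two pairs are within $p_k+p_l$ in total variation. It follows that $|{\rm Cov}(f_k(H_k),f_l(H_l))|\le4L^2(p_k+p_l)$ for $k\ne l$. Summing gives the variance bound. ∎

## Appendix C: Proof of Lemma 3

**Decomposition into tests.** For $t\ge1$, a test decides whether $j\ge t$. Give it the loss

$$c_t(1,j)=(1+\tau)\mathbf 1\{j<t\},\qquad c_t(0,j)=(1-\tau)\mathbf 1\{j\ge t\}.$$

Then $\rho_\tau(y-j)=\sum_{t\ge1}c_t(\mathbf 1\{y\ge t\},j)$. If $\delta$ is the smallest quantile rule, then $\mathbf 1\{\delta(Y)\ge t\}$ is a Bayes test for each $t$. So every family of randomized tests based on $Y=J+Z$ has total risk at least $\psi$.

Choose an even $L\ge2$ with $4\mathbb E[|Z|;|Z|\ge L/2]\le\epsilon/2$. Say that $t$ is *near* $j$ if $j-L<t\le j+L$. The terms with $t$ near $j$ sum to at most $\min\{\rho_\tau(y-j),2L\}$. We may assume $v>0$.

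**Comparison with threshold tests.** Let $x_t(j)=\sum_{y\ge t}V(y|j)$ and

$$T(x)=\min\{x/b,\ v-a(v-x)\}.$$

This is an increasing bi-Lipschitz bijection of $\mathbb R$ that fixes 0 and $v$. Sum the first one-sided constraint over $y\ge t$ and the second over $y<t$. This gives

$$x_t(j+1)\le T(x_t(j))+2e(j)+e(j+1). \tag{23}$$

Let $\varphi_t$ be a randomized threshold test on $Y$, possibly constant, such that $u_t(j):=v\Pr(\varphi_t=1|J=j)$ satisfies $u_t(t)=\min\{x_t(t),v\}$. We claim that

$$u_t(j+1)=T(u_t(j)). \tag{24}$$

Indeed, let $\bar F(z)=\Pr(Z\ge z)$. Then $\bar F(z-1)=\bar F(z)/b$ for $z\ge1$, and $1-\bar F(z-1)=a(1-\bar F(z))$ for $z\le1$. The only corner of $T$ is at $v\bar F(1)$. So (24) holds for deterministic thresholds and for mixtures of two consecutive ones.

Put $e=0$ on the negative integers and $\bar e(j)=\max_{|m|\le L}e(j+m)$. Iterate (23) and (24) forwards and backwards from $t$. For $t$ near $j$ we obtain

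$$x_t(j)\le u_t(j)+C\bar e(j)\ \text{ if }j\ge t,\qquad x_t(j)\ge u_t(j)-C\bar e(j)\ \text{ if }j<t,$$

with $C=C(a,b,L)$. Using also $|v(j)-v|\le e(j)$, we get

$$\mathbb E\sum_yV(y|J)\min\{\rho_\tau(y-J),2L\}\ge v\,\mathbb E\sum_{t\text{ near }J}c_t(\varphi_t,J)-C'\,\mathbb E\bar e(J), \tag{25}$$

with $C'=C'(a,b,L)$.

**Removing the window.** Let $\varphi_t'$ equal 1 if $Y\ge t+L/2$, equal 0 if $Y<t-L/2$, and equal $\varphi_t$ otherwise.

If $|Z|<L/2$, the forced decisions are correct, and every unforced $t$ is near $J$. If $|Z|\ge L/2$, at most $2|Z|$ tests err in each direction, for a total loss of at most $4|Z|$. Hence

$$\psi\le\mathbb E\sum_tc_t(\varphi_t',J)\le\mathbb E\sum_{t\text{ near }J}c_t(\varphi_t,J)+\epsilon/2. \tag{26}$$

**The error term.** Let $f$ take values in $[0,3]$ and vanish at $-1$. By Cauchy–Schwarz,

$$\mathbb Ef(J+1)=\mathbb E\big[\tfrac J\lambda f(J)\big]\le\sqrt{3(1+1/\lambda_0)\,\mathbb Ef(J)},\qquad\mathbb Ef(J-1)=\mathbb E\big[\tfrac\lambda{J+1}f(J)\big]\le\sqrt{6\,\mathbb Ef(J)}.$$

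The first bound does not need $f(-1)=0$. Since $0\le e\le3$, iterating each bound $L$ times shows that $\mathbb E\bar e(J)\to0$ as $\mathbb Ee(J)\to0$, uniformly in $\lambda\ge\lambda_0$. Choose $\gamma$ so that $C'\mathbb E\bar e(J)\le\epsilon/2$, and combine (25) with (26). ∎

## Appendix D: Proofs of Corollary 2 and the Remarks

*Corollary 2.* The limit follows from Theorem 2. Put $\kappa=1-e^{-\lambda}$.

The rule $y^+$ has risk at most $(1+\tau)\frac b{1-b}+(1-\tau)\kappa\frac a{1-a}$. With $b=\kappa a$ and $ab=\theta$, this is at most $(2+o(1))\sqrt{\kappa\theta}$ as $\theta\to0$, uniformly in $\tau$.

For the lower bound, take $\tau=0$. By Lemma 1(c), we need only consider $a,b=O(\sqrt\theta)$. For each fixed $y\ge0$, the posterior median given $Y=y$ is then eventually $y$. The events $\{Z=1\}$ and $\{Z=-1,J\ge1\}$ therefore give

$$\psi\ge(1-o(1))(b+\kappa a)\ge(2-o(1))\sqrt{\kappa\theta}.$$

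*Remark 2.* The weights $\binom{K-1}j^2\theta^j$ concentrate at $j/K=\sqrt\theta/(1+\sqrt\theta)$ as $K\to\infty$. Substituting this into (1) gives the stated limit.

*Remark 1.* Let $U\subset\Lambda$ consist of the points of shape $(\lfloor K/2\rfloor,\lceil K/2\rceil)$. If $z\in U$ has a neighbor $z'\notin U$, then $z'$ has a zero entry, so $\|z'\|\le\|z\|$. Hence the noise $Q'(z)\propto\theta^{\|z\|-\mathbf 1_U(z)}$ is $\theta$-DP. Its second moment is smaller than that of $Q$ whenever $\mathbb E_Q[|z|_2^2\mid U]<\mathbb E_Q|z|_2^2$.

As $\theta\to1$, the formula for $C_{d,d}$ shows that $Q$ concentrates on the shapes $(r,K-r)$. Each has positive limiting probability, and all have the same limiting law of $(1-\theta)\|z\|$. On such a shape, the mean of $|z|_2^2/d^2$ over $\mathcal S_d$ tends to

$$\frac2{r+1}+\frac2{K-r+1}$$

as $d\to\infty$. This is least for the balanced shapes, and strictly larger for $r=1$ when $K\ge4$. So the inequality holds for $\theta$ close to 1.

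For fixed $p$, the effect of $\Pi$ on either mechanism vanishes as $n\to\infty$, by (6) and dominated convergence. ∎
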